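\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
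\newcommand{\E}{\mathbb E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}

\title[Chow modularity from a single relation]{Chow modularity of Noether--Lefschetz cycles on $\mathcal A_g(N)$\\ from a single relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14K10, 14C15; Secondary 11F11, 11F27}
\keywords{Noether--Lefschetz cycles, Chow groups, quasimodular forms, Weil representation, converse theorems}

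\begin{document}
\begin{abstract}
The Greer--Lian conjecture predicts that the $d$-elliptic Noether--Lefschetz cycles on $\cA_g$ are the coefficients of a modular form with values in the Chow group. We prove that one linear relation among the first $G/3$ coefficients in genus $G$ implies the whole conjecture in every genus $g\leq G-10$, at every level. An arbitrary linear relation implies quasimodularity in the same range. Hence either the series is quasimodular in the Chow group in all genera and at all levels, or its coefficients are linearly independent in all large genera. The second alternative would contradict both Bass's finite generation conjecture and the Kimura--O'Sullivan conjecture. The proof combines a capping map on Chow groups with a converse theorem for formal $q$-series.
\end{abstract}
\maketitle

\section{Introduction}

For $g\geq2$ and $d\geq1$, consider the stack of homomorphisms $h:E\to A$ from an elliptic curve to a principally polarized complex abelian $g$-fold with $\deg(h^*\Theta_A)=d$. Its pushforward $\alpha_{g,d}\in\CH^{g-1}(\cA_g)$ is the $d$-elliptic Noether--Lefschetz class. All Chow groups have rational or complex coefficients. Put
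$$\alpha_{g,0}=\frac{(-1)^g}{24}\lambda_{g-1},\qquad F_g=\sum_{d\geq0}\alpha_{g,d}\,q^d.$$
According to the conjecture of Greer and Lian \cite[Conjecture 1]{GL}, $F_g$ is a modular form of weight $2g$ for $\SL_2(\Z)$. Its image in cohomology is now known to be modular \cite{Yao,GGI}. In the Chow group, the conjecture asks for infinitely many rational equivalences in each genus, with prescribed coefficients. We show that one rational equivalence in a larger genus produces all of them.

A \emph{relation of degree $d_0\geq1$ in genus $G$} is an identity
\begin{equation}\label{eq:relation}
 c_0\alpha_{G,0}+c_1\alpha_{G,1}+\dots+c_{d_0}\alpha_{G,d_0}=0\quad\text{in }\CH^{G-1}(\cA_G),\qquad c_{d_0}\neq0.
\end{equation}
Nothing else is assumed about the $c_d$. Write $S_k\subset M_k\subset QM_k$ for the cusp forms, modular forms and quasimodular forms of weight $k$ and level one.

\begin{theorem}\label{thm:levelone}
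Suppose that there is a relation of degree $d_0$ in genus $G$, and let $2\leq g\leq G-10$.
\begin{enumerate}[(a)]
\item We have $F_g\in\CH^{g-1}(\cA_g)\otimes QM_{2g}$.
\item If $d_0\leq G/3-1$, then $F_g\in\CH^{g-1}(\cA_g)\otimes M_{2g}$.
\end{enumerate}
\end{theorem}

The conjecture predicts a relation of degree at most $G/6+1$. Its validity in all genera is therefore equivalent to the linear dependence of the first $G/3$ coefficients of $F_G$ for infinitely many $G$. We do not prove the conjecture itself, since we know of no relation in any genus $G\geq12$. What we obtain unconditionally is a classification of the ways in which it could fail. Let $r_g\leq\infty$ be the dimension of the span of the classes $\alpha_{g,d}$.

\begin{theorem}\label{thm:trichotomy}
Exactly one of the following holds.
\begin{enumerate}[(i)]
\item The Greer--Lian conjecture is true for every $g\geq2$.
\item The series $F_g$ is quasimodular of weight $2g$ for every $g\geq2$, and $r_g\sim g^2/12$.
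\item For every sufficiently large $g$, the classes $\alpha_{g,d}$, $d\geq0$, are linearly independent.
\end{enumerate}
In particular, the conjecture holds in all genera if and only if $\liminf r_g/g^2<1/12$.
\end{theorem}

General finiteness conjectures on algebraic cycles, which do not mention modular forms, exclude case (iii). The hypotheses below are instances of the conjectures of Bass and of Kimura and O'Sullivan.

\begin{corollary}\label{cor:finiteness}
Suppose that $\CH^{G-1}(\cA_{G,\Q})$ is finite-dimensional, where $\cA_{G,\Q}$ is the moduli stack over $\Q$, or that some smooth projective compactification of $\cA_G(3)$ has a finite-dimensional motive. Then $F_g$ is quasimodular of weight $2g$ for $2\leq g\leq G-10$.
\end{corollary}

\subsection*{Refinement with level structure}
A relation at level one controls every level. For $N\geq1$ and $b\in\Hom((\Z/N\Z)^2,(\Z/N\Z)^{2g})$, let $\alpha_{g,d,b}(N)\in\CH^{g-1}(\cA_g(N))$ be the class defined in \cite[\S2.1]{Yao}. For $d>0$, the curve $E$ also carries a symplectic level-$N$ structure, and $h[N]$ is required to have matrix $b$. For $d=0$ it is $\delta_{b,0}\,m_N\alpha_{g,0}$, where $m_N=|\SL_2(\Z/N\Z)|$. Put $F_{g,N,b}=\sum_{d\geq0}\alpha_{g,d,b}(N)q^{d/N}$.

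Let $a_d$ denote the coefficient of $q^d$. We identify the relation \eqref{eq:relation} with the functional $R=\sum_{d\geq1}c_da_d$. We call it \emph{nondegenerate} if $R$ is not identically zero on $S_{2G}\oplus E_2S_{2G-2}$.

\begin{theorem}\label{thm:level}
Suppose that there is a relation in genus $G$. Then for $2\leq g\leq G-10$ and all $N$ and $b$, the series $F_{g,N,b}$ is a quasimodular form of weight $2g$ for $\Gamma(N)$ with values in $\CH^{g-1}(\cA_g(N))$. If the relation is nondegenerate, then $F_{g,N,b}$ is modular.
\end{theorem}

For example, the level-one conjecture in genus $G$ implies modularity at all levels in every genus $g\leq G-10$.

\subsection*{Relation to previous work}
For $g=2$ the cycles are divisors, and modularity in the Chow group is a case of Borcherds's theorem \cite{Bor}. For arbitrary $g$, Iribar L\'opez \cite{IL} computed the tautological projection of $F_g$. Cohomological modularity is due to Yao \cite{Yao}, at every level, and to Garc\'ia, Greer and Iribar L\'opez \cite{GGI}; both papers report a further proof by Cheek, Tamura and Xia. These proofs use Kudla--Millson forms and do not produce rational equivalences. The Chow-valued statement is part of the wider conjectures of Greer and Tayou \cite{GT} and of Oberdieck \cite{Obe}. For certain other special cycles, Kudla \cite{Kud} deduced Chow modularity from the conjectural injectivity of Abel--Jacobi maps. That hypothesis supplies each of the required rational equivalences separately.

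The capping map of Section \ref{sec:capping} is an algebraic counterpart of the topological caps of Funke and Millson \cite{FM} and Yao \cite{Yao}. Lemma \ref{lem:howe} is a form of Howe's theorem on spherical vectors \cite{How}, and our proof follows the averaging method of Nebe, Rains and Sloane \cite[\S5.5]{NRS}. Lemma \ref{lem:products} uses Rankin's unfolding method. The result closest in spirit to our converse theorem is Schaeffer's Hecke stability theorem \cite{Sch}. It concerns series already known to be meromorphic modular forms, whereas ours are not even assumed to converge.

\subsection*{Strategy of the proof}
We would like to restrict a class from $\cA_{g+1}(n)$ to $\cA_g(n)\times\cA_1(n)$ and integrate over the modular curve, which is not proper. In Section \ref{sec:capping} we cap each cusp with a curve class in the boundary abelian variety. This gives a map $\CH^{g}(\cA_{g+1}(n))\to\CH^{g-1}(\cA_g(n))$, which acts on generating series by the Serre derivative and by multiplication by Eisenstein series of weight two.

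In Section \ref{sec:propagation} we apply the iterated capping map to the Hecke translates of the given relation. The outcome is a single linear condition satisfied by the traces of the products of the genus-$g$ series, and of its translates, with cusp forms of arbitrary level.

In Section \ref{sec:converse} we show that such a condition forces quasimodularity. It bounds the orders of vanishing of certain traces, so the translates of the series span a finite-dimensional space over the field of modular functions. This space is the generic fiber of an $\SL_2(\Q)$-equivariant vector bundle on the tower of modular curves, which we determine by the theorem of Narasimhan and Seshadri. The results above are deduced in Section \ref{sec:modularity}.

\section{Noether--Lefschetz cycles and the Weil representation}\label{sec:cycles}

\subsection{Weighted cycles}
Let $(\Lambda_g,\omega)$ be the standard symplectic lattice and put $W_g=\Lambda_g\otimes\Q$. We regard $\fH_g$ as the space of complex structures $J$ on $W_{g,\R}$ that preserve $\omega$ and satisfy $\omega(v,Jv)>0$ for $v\neq0$. A \emph{plane} is a two-dimensional symplectic subspace $P\subset W_g$. Its \emph{degree} is $|\omega(u,w)|$ for a basis $(u,w)$ of $P\cap\Lambda_g$. The complex structures preserving $P_\R$ form a totally geodesic submanifold $\fH_P\cong\fH_1\times\fH_{g-1}$ of $\fH_g$.

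Write $\A$ for the finite adeles. Let $\cS_g$ be the space of locally constant, compactly supported functions on $W_g(\A)^2$, and let $\phi_0$ be the characteristic function of $\widehat\Lambda_g^2$. We view $x=(u,w)$ as a row and put $\omega(x)=\omega(u,w)$. For $\phi\in\cS_g$ and $d\in\Q_{>0}$, choose $x\in P^2$ with $\omega(x)=d$ and set
$$\mu_d(\phi,P)=\int_{\SL_2(\A)}\phi(xh)\,dh,\qquad \operatorname{vol}\SL_2(\widehat\Z)=1.$$
If $\phi$ is right invariant under the principal congruence subgroup of level $N$, strong approximation gives
\begin{equation}\label{eq:count}
 m_N\,\mu_d(\phi,P)=\sum_{x\in\{x\in P^2\mid\omega(x)=d\}/\Gamma(N)}\phi(x).
\end{equation}
The planes with $\mu_d(\phi,P)\neq0$ have bounded degree. Hence $\sum_P\mu_d(\phi,P)\fH_P$ descends to an algebraic cycle on $\cA_g(n)$ for every sufficiently divisible $n$.

\begin{definition}
For $g\geq2$, let $Z_d(\phi)$ be the class of this cycle in $\varinjlim_n\CH^{g-1}(\cA_g(n))_\C/\C\lambda_{g-1}$. Let $\cC_g$ be the span of all these classes, and put $Z(\phi)=\sum_{d>0}Z_d(\phi)q^d$.
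\end{definition}

The group $\Sp(W_g)$ acts on $\cC_g$, and $Z_d$ is equivariant. For integers $d>0$, formula \eqref{eq:count} gives
\begin{equation}\label{eq:compare}
 \alpha_{g,d,b}(N)\equiv m_NZ_d(\phi_b)\pmod{\lambda_{g-1}},\qquad \phi_b=\one_{b+N\widehat\Lambda_g^2}.
\end{equation}

\subsection{Two actions of $\GL_2$}
Let $\psi$ be the character of $\A/\widehat\Z$ with $\psi(t)=e^{-2\pi it}$ for $t\in\Q$. For $h\in\GL_2(\A)$, define unitary operators on $\cS_g$ by
$$\rho(h)\phi(x)=|\det h|^g\phi(xh),\qquad s\phi(u,w)=\int\phi(u,w')\psi(\omega(w,w'))\,dw',\qquad \sigma(h)=s\rho(h)s.$$
Here $s^2=1$, and direct calculation gives
\begin{equation}\label{eq:weil}
\begin{gathered}
 \sigma\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\phi(x)=\psi(t\,\omega(x))\phi(x),\\
 \sigma(\diag(a,1))=\rho(\diag(a,1)),\qquad
 \sigma(\diag(a,a))=\rho(\diag(a,a^{-1})).
\end{gathered}
\end{equation}
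Under $\sigma$, the Weyl element acts by the Fourier transform for the quadratic form $\omega(x)$. Thus $\sigma|_{\SL_2}$ is the Weil representation, and it commutes with $\rho(\SL_2(\A))$. It follows that $\sigma$ induces an action of $\PGL_2(\A)$ on the space $\overline\cS_g$ of $\rho(\SL_2(\A))$-coinvariants. The map $Z$ factors through $\overline\cS_g$.

These constructions are compatible with $\cS_{g+m}=\cS_g\otimes\cS_m$ and factor over the primes. Put $K_p=\GL_2(\Z_p)$.

\begin{lemma}\label{lem:howe}
A function $\phi\in\cS_{g,p}$ fixed by $\rho(K_p)$ and by $s$ is a linear combination of the functions $\one_{L^2}$ for self-dual lattices $L\subset W_g(\Q_p)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_g\otimes\Z_p$. Choose $a$ so that $\phi$ is supported on $(p^{-a}\Lambda)^2$ and invariant under translation by $(p^a\Lambda)^2$. We consider only lattices $C$ with $p^a\Lambda\subset C\subset C^\vee$. The functions $\one_{L^2}$ satisfy the hypothesis, so we may assume that $\phi$ is orthogonal to them and prove that $\phi=0$.

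Since $\phi$ is also fixed by $\sigma(K_p)$, it vanishes unless $\omega(u,w)\in\Z_p$. Any two generating pairs of a finite abelian $p$-group differ by an element of $K_p$, so $\phi(u,w)$ depends only on $p^a\Lambda+\Z_pu+\Z_pw$. By M\"obius inversion, $\phi$ is a combination of the $\one_{C^2}$. It therefore suffices to show that $\langle\phi,\one_{C^2}\rangle=0$, which we do by descending induction on $C$.

Suppose that $Q=C^\vee/C$ is nonzero. We have $s\one_{C^2}=|Q|^{-1/2}\one_{C\times C^\vee}$. The $\rho(K_p)$-average of $\one_{C\times C^\vee}$ is supported on the pairs generating a cyclic subgroup of $Q$. It therefore equals $\sum c_{C'}\one_{C'^2}$, summed over the lattices $C'$ with $C'/C\subset Q$ cyclic, all of which are integral. This average is $1$ on $C^2$, and is $1/(p+1)$ on the pairs generating a subgroup of order $p$. Each nonzero cyclic subgroup contains exactly one subgroup of order $p$. Hence $c_C=1-\nu/(p+1)<1$, where $\nu$ is the number of such subgroups. By induction,
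$$\langle\phi,\one_{C^2}\rangle=|Q|^{-1/2}c_C\,\langle\phi,\one_{C^2}\rangle,$$
so both sides vanish.
\end{proof}

Let $U_p\subset\overline\cS_{g,p}$ be the span of the images of the $\one_{L^2}$, and let $e_p$ be the average over $\sigma(K_p)$.

\begin{lemma}\label{lem:transfer}
For $\gamma\in\SL_2(\Q_p)$, we have $e_p(\sigma(\gamma)-1)\overline\cS_{g,p}\subset U_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:weil}, $\rho(K_p)\sigma(K_p)$ is a compact group normalized by $s$. Its averaging operator $e'$ commutes with $s$ and induces $e_p$ on $\overline\cS_{g,p}$. Put $\phi_1=(\sigma(\gamma)-1)\phi$. Lemma \ref{lem:howe} applies to $e'\phi_1+se'\phi_1$. The second summand equals $e'(\rho(\gamma)-1)s\phi$, which vanishes in $\overline\cS_{g,p}$.
\end{proof}

\subsection{Formal modular forms}
Put $\cP=\bigcup_n\C((q^{1/n}))$ and $D=q\,d/dq$. All weights will be even. We normalize the slash operators by $f|_k\gamma=(\det\gamma)^{k/2}j(\gamma,\tau)^{-k}f(\gamma\tau)$. For upper triangular $\gamma\in\GL_2^+(\Q)$, they act on $\cP$ and satisfy $D(f|_k\gamma)=(Df)|_{k+2}\gamma$.

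An \emph{adelic formal form} of weight $k$ is a function $\Phi:\PGL_2(\A)\to\cP$, right invariant under an open subgroup, such that
\begin{equation}\label{eq:formal}
 \Phi(\gamma y)=\Phi(y)|_k\gamma^{-1}
\end{equation}
for all upper triangular $\gamma\in\GL_2^+(\Q)$. It is an \emph{adelic modular form} if its values are holomorphic modular forms and \eqref{eq:formal} holds for all $\gamma\in\GL_2^+(\Q)$. The group $\PGL_2(\A)$ acts by right translation. We again write $e_p$ for the average over $K_p$, and put $e=\prod_pe_p$. Evaluation at $1$ identifies the formal forms fixed by $\GL_2(\widehat\Z)$ with $\C((q))$.

By \eqref{eq:weil}, a linear functional $\ell$ on $\cC_g$ and a function $\phi\in\cS_g$ define an adelic formal form of weight $2g$,
$$\Phi_\ell(\phi)(y)=\ell\bigl(Z(\sigma(y)\phi)\bigr).$$
Put $\cT_p=e_p(\diag(p,p^{-1})-1)e_p$, with the matrix taken in $\SL_2(\Q_p)$. A \emph{finite functional} means a finite linear combination of the $a_d$ with $d\geq1$.

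\begin{lemma}\label{lem:hecke}
If $R$ is a nonzero finite functional, then so is $R\circ\cT_p$. The operator $\cT_p$ is invertible on the adelic cusp forms of any fixed weight and level prime to $p$, and on $S_k\oplus E_2S_{k-2}$.
\end{lemma}

\begin{proof}
By the usual formula for Hecke operators, $a_d\circ\cT_p$ is a combination of $a_{p^2d}$, $a_d$ and $a_{d/p^2}$ in which the first coefficient is nonzero. This proves the first assertion. If $\cT_p$ kills a $K_p$-invariant cusp form, then by unitarity the form is fixed by $\diag(p,p^{-1})$, and hence by $\SL_2(\Q_p)$. Invariance under the unipotent subgroup forces its Fourier coefficients to vanish. Finally, $S_k\oplus E_2S_{k-2}=S_k\oplus DS_{k-2}$, and $D$ commutes with $\cT_p$.
\end{proof}

\section{Capping in the Chow group}\label{sec:capping}

Fix $g\geq2$ and $n\geq3$, and write $W_{g+1}=W_g\oplus W_1$. In this section we construct a map from genus $g+1$ to genus $g$ and compute its effect on the series $Z(\phi)$.

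\subsection{The capping map}
Let $\cA'$ be Mumford's partial compactification of $\cA_{g+1}(n)$; see \cite[\S1]{Mum} and \cite[Chapter IV]{FC}. It is smooth, and its boundary is a disjoint union of copies of the universal abelian variety $\pi:\cX\to\cA_g(n)$. Each has normal class $-2n\Theta$, where $\Theta$ is the symmetric, rigidified class of the principal polarization. We have $\Theta^g=g!\,[0]$ in $\CH^g(\cX)$, where $0$ is the zero section \cite{DM,Kun}.

Let $X(n)$ be the compact modular curve. The product map extends to $\iota:\cA_g(n)\times X(n)\to\cA'$. Each of the $m_n/2n$ cusps $c$ of $X(n)$ determines a different boundary component $\cX_c$. The map $\iota$ is transverse to $\cX_c$ and sends $\cA_g(n)\times\{c\}$ onto its zero section. For $\beta\in\CH^g(\cA')$, define
\begin{equation}\label{eq:kappa}
 \kappa_n(\beta)=\frac1{m_n}\Bigl(\mathrm{pr}_{1*}\iota^*\beta+\frac1{2n\,g!}\sum_c\pi_*\bigl(\Theta^{g-1}\cdot\beta|_{\cX_c}\bigr)\Bigr).
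\end{equation}

\begin{lemma}\label{lem:cap}
The map $\kappa_n$ factors through a map $\CH^g(\cA_{g+1}(n))\to\CH^{g-1}(\cA_g(n))$, which sends $\lambda_g$ to a multiple of $\lambda_{g-1}$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is the pushforward of a class $\beta'$ on $\cX_c$. The first term in parentheses is $0^*\beta'$. By the self-intersection formula, the second is $-\pi_*(\Theta^g\beta')/g!=-0^*\beta'$. Both terms vanish for classes on the other boundary components. The localization sequence gives the first assertion. For $\beta=\lambda_g$, the first term is a multiple of $\lambda_{g-1}$. The second vanishes, because $\lambda_g|_{\cX_c}$ is pulled back from $\cA_g(n)$ and $\pi_*\Theta^{g-1}=0$.
\end{proof}

\subsection{Closures of the cycles}
Let $\varepsilon\in\Lambda_1$ be a primitive vector representing $c$. Near $\cX_c$, the space $\cA'$ has coordinates $(t,v,J)$, where $t$ is an equation of $\cX_c$, $v\in W_{g,\R}/n\Lambda_g$ and $J\in\fH_g$. The image of $\iota$ is locally $\{v=0\}$. The real transvections along $\varepsilon$ rotate $t$. An element of the unipotent radical that sends $w\in W_g$ to $w+\omega(v_0,w)\varepsilon$ translates $v$ by $\pm v_0$.

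\begin{lemma}\label{lem:closures}
Among planes $P\subset W_{g+1}$ of bounded degree, only the following have $\fH_P$ meeting a small neighborhood of a given point of $\{t=0\}$.
\begin{enumerate}[(a)]
\item Planes containing $\varepsilon$. The closure is $\{v=v_0\}$ with $v_0$ rational, and $v_0=0$ only for $P=W_1$.
\item Graphs of linear maps $P_0\to\Q\varepsilon$, where $P_0\subset W_g$ is a plane. The closure is $\{J\in\fH_{P_0},\ v\in v_0+P_{0,\R}^\perp\}$ with $v_0\in P_0$, and $v_0=0$ only for $P=P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections of $\varepsilon$ to $P$ and to $P^\perp$ lie in a fixed lattice. At a point of $\fH_P$, their Hodge norms are at most that of $\varepsilon$. Close to the boundary point, all lattice vectors this short are proportional to $\varepsilon$. Thus $\varepsilon\in P$ or $P\subset\varepsilon^\perp$. The descriptions are clear for $P=W_1$ and $P=P_0$. The other planes are obtained from these by rational elements of the unipotent radical.
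\end{proof}

It follows that the normalized closure of the cycle of $P$ is smooth, unramified over $\cA'$ and transverse to the boundary. By the logarithmic Kodaira--Spencer isomorphism, its normal bundle is $\E_P^\vee\otimes\E_{P^\perp}^\vee$, where $\E_P$ and $\E_{P^\perp}$ are the two summands of the Hodge bundle.

\subsection{Fourier coefficients of the capped series}
For $\phi'\in\cS_1$ and primitive $\varepsilon\in\widehat\Lambda_1$, put
$$E(\phi')=-\frac{\phi'(0)}{24}+\sum_{d>0}\mu_d(\phi',W_1)q^d,\qquad I_\varepsilon(\phi')=\int_{\A^2}\phi'(y_1\varepsilon,y_2\varepsilon)\,dy.$$
Let $I(\phi')$ be the average of $I_\varepsilon(\phi')$ over $\varepsilon$. The map $E$ is invariant under $\rho(\SL_2(\A))$. Each $I_\varepsilon$ is invariant under $\rho(\GL_2(\A))$ and, by Fourier inversion, under $s$. Hence $I$ is invariant under $\sigma(\GL_2(\A))$.

\begin{proposition}\label{prop:descent}
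There is a linear map $\kappa:\cC_{g+1}\to\cC_g$ such that
$$\kappa Z(\phi\otimes\phi')=E(\phi')\,Z(\phi)+\frac{I(\phi')}{4g}\,DZ(\phi)\qquad(\phi\in\cS_g,\ \phi'\in\cS_1).$$
\end{proposition}

\begin{proof}
It suffices to prove the formula for $\kappa_n$ whenever $n$ is sufficiently divisible. Indeed, the right-hand side does not depend on $n$, and any linear relation in $\cC_{g+1}$ holds at a finite level. Let $\beta$ be the closure in $\cA'$ of the cycle defining $Z_d(\phi\otimes\phi')$.

We begin with $\mathrm{pr}_{1*}\iota^*\beta$. All intersections are clean: in the interior the submanifolds are totally geodesic, and at the boundary we have Lemma \ref{lem:closures}. That lemma also shows that no component of the intersection lies over a cusp. We may therefore apply the excess intersection formula \cite[Theorem 6.3]{Ful} to the planes $P$ for which $\fH_P$ meets $\fH_g\times\fH_1$. At a point of intersection, the projections of $P_\R$ to $W_{g,\R}$ and $W_{1,\R}$ are complex linear. This leaves three cases.

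If $P=W_1$, the contribution is a multiple of $\mathrm{pr}_{1*}c_g(\E_g^\vee\otimes\E_1^\vee)$, and hence of $\lambda_{g-1}$.

If $P\subset W_g$, the intersection is the product of $X(n)$ with the cycle of $P$ in genus $g$. The excess bundle is $\E_P^\vee\otimes\E_1^\vee$, which has degree $-m_n/24$ along $X(n)$. These planes contribute $-m_n\phi'(0)Z_d(\phi)/24$.

In the remaining case, $P$ is the graph of an orientation-preserving isomorphism from a plane $P_0\subset W_g$ to $W_1$. The intersection is transverse and projects isomorphically onto $\fH_{P_0}$. For each rational $a$ with $0<a<d$, fix $x\in P_0^2$ with $\omega(x)=a$. Then $P$ is spanned by the pair $x+x'$ for a unique $a$ and a unique $x'\in W_1^2$ with $\omega(x')=d-a$. For every $h\in\SL_2(\A)$, strong approximation gives
$$\sum_{x'\bmod\Gamma(n)}\phi'(x'h)=m_n\,\mu_{d-a}(\phi',W_1),$$
where $\Gamma(n)$ acts on $W_1$. Here we use that the left and right actions of $\SL_2(\A)$ on $\{\omega=d-a\}$ are simply transitive and define the same measure. Multiplying by $\phi(xh)$ and integrating over $h$, we find the contribution $m_n\sum_a\mu_{d-a}(\phi',W_1)Z_a(\phi)$.

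Thus the first term of \eqref{eq:kappa} gives $E(\phi')Z(\phi)$. Now consider the cap at $c$. The planes of type (a) in Lemma \ref{lem:closures} contribute nothing, since $\Theta$ vanishes on torsion multisections and $g\geq2$. A plane of type (b), with $P_0$ of degree $\delta$, meets each fiber over $\fH_{P_0}$ in a translate of the complement of an elliptic curve of degree $\delta$. The degree of $\Theta^{g-1}$ on this divisor is $\delta\,(g-1)!$.

Fix $x=(u,w)\in P_0^2$ with $\omega(x)=d$. The planes over $P_0$ are spanned by the pairs $x+(y_1\varepsilon,y_2\varepsilon)$ with $y\in\Q^2$. They must be counted modulo the lattice $\{(\omega(v,u),\omega(v,w))\mid v\in n\Lambda_g\}$, which has covolume $n^2d/\delta$. Their multiplicities therefore add up to $(n^2d/\delta)I_\varepsilon(\phi')\mu_d(\phi,P_0)$. After summing over the cusps, the caps contribute
$$\frac1{m_n}\cdot\frac{m_n}{2n}\cdot\frac{\delta\,(g-1)!}{2n\,g!}\cdot\frac{n^2d}{\delta}\,I(\phi')Z_d(\phi)=\frac{d}{4g}I(\phi')Z_d(\phi).\qedhere$$
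\end{proof}

We have $E(\phi_0)=-E_2/24$ and $I(\phi_0)=1$. At level one, capping thus acts by the Serre derivative:
\begin{equation}\label{eq:serre}
 \kappa Z(\phi\otimes\phi_0)=\frac1{4g}\Bigl(D-\frac{2g}{12}E_2\Bigr)Z(\phi).
\end{equation}

\section{Propagation of a relation}\label{sec:propagation}

Iterating Proposition \ref{prop:descent}, we obtain
$$\kappa^mZ(\phi\otimes\phi')=\cD(\phi')Z(\phi)\qquad(\phi\in\cS_g,\ \phi'\in\cS_m=\cS_1^{\otimes m}),$$
where $\cD(\phi')$ is a differential operator with coefficients in $\cP$. It depends linearly on the image of $\phi'$ in $\overline\cS_m$. We say that $\phi'$ \emph{represents} an adelic modular form $h$ of weight $2m$ if, for every $y$, the operator $\cD(\sigma(y)\phi')$ is multiplication by $h(y)$. In that case
\begin{equation}\label{eq:product}
 \Phi_{\ell\kappa^m}(\phi\otimes\phi')=\Phi_\ell(\phi)\cdot h.
\end{equation}

\subsection{Representing cusp forms}
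Regard $E_2$ as an adelic formal form of weight two. Its values are the holomorphic parts of those of the automorphic form $E_2^*=E_2-3/(\pi\operatorname{Im}\tau)$. The differences $yE_2-E_2$ are therefore adelic modular forms. Let $\cE$ be their span. Since $I$ is $\sigma$-invariant, $\sigma(y)\phi_0-\phi_0$ represents $-(yE_2-E_2)/24$. Taking tensor products, we see that every element of the span $\cE^m$ of the $m$-fold products is represented.

\begin{lemma}\label{lem:products}
For $m\geq6$, the space $\cE^m$ contains every adelic cusp form of weight $k=2m$.
\end{lemma}

\begin{proof}
The three $\SL_2(\Z)$-translates of $2E_2(2\tau)-E_2(\tau)$ have constant terms $1,-\frac12,-\frac12$. For $j\geq2$, the sum of their $j$th powers is a level-one form with nonzero constant term. Applying Hecke operators, we get $E_{2j}\in\cE^j$. Hence $\cE^m$ contains all products of a translate of $E_4$ and a translate of $E_{k-4}$. Hecke operators separate cusp forms from Eisenstein series, so it suffices to show that a cusp form $F$ orthogonal to $\cE^m$ is zero.

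The translates of $E_{k-4}$ span the Eisenstein series attached to all sections of the corresponding principal series, because this is irreducible at every prime. Choose a section whose restriction to $\GL_2(\widehat\Z)$ is supported near the upper triangular subgroup. For any translate $\varphi$ of $E_4$, unfolding gives
$$\sum_{d\in\Q_{>0}}d^{1-k}\int_{\widehat\Z^\times}\overline{a_d(F(t))}\,a_d(\varphi(t))\,dt=0,$$
where $t$ stands for $\diag(t,1)$. The indices $d$ have bounded denominators, and the terms are $O(d^{4-k/2})$. The sum thus converges absolutely.

Take $\varphi$ with $\varphi(t)=E_4(\tau/n)$ for all $t$. Translating $\varphi$ by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, with $x\in\A$, multiplies the integrand by $\psi(xtd)$. The map $(d,t)\mapsto td\in\A$ is injective, and a finite measure on $\A$ with zero Fourier transform vanishes. Hence $a_d(F(t))=0$ for all $d\in\frac1n\Z$. As $n$ is arbitrary, $F(1)=0$. The same applies to every translate of $F$, so $F=0$.
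\end{proof}

For a finite set of primes $S$, call a Schwartz function \emph{self-dual outside $S$} if it is a linear combination of functions $\phi_S\otimes\bigotimes_{p\notin S}\one_{L_p^2}$ with each $L_p$ self-dual.

\begin{lemma}\label{lem:represent}
Let $m\geq6$. An adelic cusp form $h$ of weight $2m$ that is fixed by $K_p$ for all $p\notin S$ is represented by a function that is self-dual outside $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:products}, $h$ is represented by some $\phi'$, which agrees with $\phi_0$ at almost all primes. Let $p\notin S$ be one of the remaining primes. By Lemma \ref{lem:hecke}, there is a polynomial $Q_p$ with $h=\cT_pQ_p(\cT_p)h$. Applying these operators to $\phi'$ gives another representative of $h$. By Lemma \ref{lem:transfer}, it has the same image in $\overline\cS_m$ as a function that is self-dual outside $S$.
\end{proof}

\subsection{A condition on products}

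\begin{proposition}\label{prop:propagation}
Let $R$ be a relation in genus $G=g+m$, with $g\geq2$ and $m\geq6$. Suppose that $\phi\in\cS_g$ agrees with $\phi_0$ outside a finite set $S_0$, and put $\cT=\prod_{p\in S_0}\cT_p$. Then
$$(R\circ\cT)\bigl(e(\gamma\Phi_\ell(\phi)\cdot h)\bigr)=0$$
for every functional $\ell$ on $\cC_g$, every $\gamma\in\SL_2(\A)$ and every adelic cusp form $h$ of weight $2m$.
\end{proposition}

\begin{proof}
By hypothesis, $R(Z(\phi_0))=0$ in $\cC_G$. Every self-dual lattice in $W_G$ is an $\Sp(W_G)$-translate of $\Lambda_G$. Hence $R\circ Z$ vanishes on $\bigotimes_pU_p\subset\overline\cS_G$. Let $S\supset S_0$ be finite, and let $\xi\in\cS_G$ be self-dual outside $S$. Lemma \ref{lem:transfer} then gives
\begin{equation}\label{eq:alternating}
 R\Bigl(Z\Bigl(e\,\cT\prod_{p\in S\setminus S_0}(\sigma(\gamma_p)-1)\,\xi\Bigr)\Bigr)=0.
\end{equation}

We prove, by induction on $S\supset S_0$, the assertion for $\gamma\in\prod_{p\in S}\SL_2(\Q_p)$ and for $h$ fixed by $K_p$ outside $S$. This covers all cases. For $T\subset S$, put $\gamma_T=\prod_{p\in T}\gamma_p$. By Lemma \ref{lem:represent}, we can represent $h'=\gamma_{S\setminus S_0}^{-1}h$ by a function $\phi'$ that is self-dual outside $S$. Take $\xi=\sigma(\gamma_{S_0})\phi\otimes\phi'$ in \eqref{eq:alternating} and apply $\ell\kappa^m$. By \eqref{eq:product},
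$$\sum_{T\subset S\setminus S_0}(-1)^{|T|}(R\circ\cT)\bigl(e(\gamma_{S_0\cup T}\Phi_\ell(\phi)\cdot\gamma_Th')\bigr)=0.$$
In the term indexed by $T$, the first factor is fixed by $K_p$ for $p\notin S_0\cup T$, so we may average the second factor over these groups. By induction, every term with $T\neq S\setminus S_0$ vanishes. The remaining term is the one in the statement.
\end{proof}

\section{A converse theorem for formal $q$-series}\label{sec:converse}

From now on we work with connected modular curves. Put $\Gamma=\SL_2(\Q)$. For $n\geq2$, let $\overline\Gamma(n)\subset\SL_2(\Z)$ consist of the matrices that are scalar modulo $n$. Let $X_n$ be the associated compact modular curve, with reduced cusp divisor $C$. There are no elliptic points, and every cusp has width $n$. Modular forms of weight $k$ are the sections of $\cL^k$, where $\cL^2=K_{X_n}(C)$. Moreover $\cL^{12}=\cO(nC)=j^*\cO(1)$, where $j:X_n\to\mathbb P^1$. Let $\bS_k$ and $\cF_k$ be the cusp forms and the meromorphic forms of weight $k$ on all the curves $X_n$, and put $\cF=\cF_0$.

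A \emph{formal form} of weight $k$ is a function $\Phi:\Gamma\to\cP$ that is right invariant under some $\overline\Gamma(n)$ and satisfies \eqref{eq:formal} for upper triangular $\gamma\in\Gamma$. It amounts to a formal expansion at each cusp of $X_n$. These functions form an $\cF$-vector space containing $\cF_k$, on which $\Gamma$ acts semilinearly by right translation. Write $\Tr$ for the average over $\SL_2(\Z)$. Its values are formal forms of level one, which we identify with $\C((q))$.

Regard $E_2$ as a formal form of level one, and put
$$\cQ_k^r=\bigoplus_{i=0}^r\cF_{k-2i}E_2^i,\qquad \cQ_k=\bigcup_r\cQ_k^r.$$
These spaces are $\Gamma$-stable, since $\gamma E_2-E_2$ is a holomorphic modular form. We call an element of $\cQ_k$ \emph{quasimodular} if its coefficients are holomorphic, including at the cusps. Its \emph{depth} is its degree in $E_2$.

\begin{theorem}\label{thm:converse}
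Let $k\geq2$ and $l\geq20$ be even. Let $\cN$ be a $\Gamma$-stable space of formal forms of weight $k$ whose expansions have no poles. Suppose that a nonzero finite functional $R$ vanishes on $\Tr(\cN\cdot\bS_l)$.
\begin{enumerate}[(a)]
\item Every element of $\cN$ is quasimodular.
\item If $R$ is not identically zero on $S_{k+l}\oplus E_2S_{k+l-2}$, then every element of $\cN$ is a modular form.
\end{enumerate}
\end{theorem}

We keep these hypotheses for the rest of the section.

\subsection{Finite rank}

\begin{lemma}\label{lem:sturm}
The space $M=\Tr(\cN\cdot\bS_{l-4})\subset\C[[q]]$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $d_0$ be the largest index occurring in $R$. It suffices to bound the order $v$ of a nonzero $f\in M$. If $v$ is large, there is a square $n=a^2>1$ with $d_0-\frac16<v/n<d_0$. The integer $t=nd_0-v$ then satisfies $1\leq t<n/6$.

Put $\gamma=\diag(a^{-1},a)$. The formal form $\gamma f$ is fixed by $\overline\Gamma(n)$. Its expansions at the cusps are nonzero multiples of $f((x\tau+y)/z)$, where $x,z$ are positive integers with $xz=n$. Its order is thus at least $v/n$ at every cusp, with equality at the cusp $0$.

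We have $\cL^4(-(t+1)C)=K_{X_n}\otimes\cL^2(-tC)$, and $\cL^2(-tC)$ has degree $(n/6-t)\deg C>0$. Hence $H^1(\cL^4(-(t+1)C))=0$. So there is a cusp form $h$ of weight four on $X_n$ whose order in $q$ equals $t/n$ at the cusp $0$ and is larger at all other cusps. Then $\Tr(\gamma f\cdot h)$ has order exactly $d_0$, and $R$ does not vanish on it. This is a contradiction, because $\gamma f\cdot h\in\cN\cdot\bS_l$.
\end{proof}

\begin{lemma}\label{lem:rank}
The space $\cF\cN$ is finite-dimensional over $\cF$. It has a basis of level one in which the coordinates of all elements of $\cN$ have poles bounded by the pullback of one divisor on $\mathbb P^1$.
\end{lemma}

\begin{proof}
Put $l'=l-4\geq16$ and $\mathcal H=\cL^{l'}(-C)$. The bundle $\mathcal H\otimes j^*\cO(-1)=K_{X_n}\otimes\cL^{l'-14}$ has no $H^1$. Hence $j_*\mathcal H$ is globally generated for every $n$, and in particular $\cF_{l'}=\C(j)\bS_{l'}$. It follows that the level-one part of $\cF_{l'}\cN$ is $\C(j)M$. Choose a $\C(j)$-basis $f_1,\dots,f_r\in M$ of this space. By Galois descent, it is an $\cF$-basis of $\cF_{l'}\cN$.

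Write $\Phi\in\cN$ as $\sum u_if_i$ with $u_i\in\cF_{-l'}$. For $h\in\bS_{l'}$, we have $\sum\Tr(u_ih)f_i=\Tr(\Phi h)\in M$. By Lemma \ref{lem:sturm}, the functions $\Tr(u_ih)$ have poles bounded by a divisor $\mathfrak d$ on $\mathbb P^1$ that is independent of $\Phi$ and $h$. By global generation, the trace maps $u_i\,j_*\mathcal H$ into $\cO(\mathfrak d)$. Duality for the finite map $j$ shows that $u_i$ is a section of $\mathcal H^{-1}(\mathfrak r+j^*\mathfrak d)$, where $\mathfrak r$ is the ramification divisor. Since $\mathfrak r+C\leq j^*([0]+[1728]+[\infty])$, the basis $f_i/E_{l'}$ has the required property.
\end{proof}

\subsection{Equivariant vector bundles}
Let $V$ be a finite-dimensional $\cF$-vector space with a semilinear action of $\Gamma$, in which each vector is fixed by some $\overline\Gamma(n)$. A point $x\in\fH_1\cup\mathbb P^1(\Q)$ defines a valuation ring $\cO_x\subset\cF$. A vector bundle on $X_n$ with generic fiber $V^{\overline\Gamma(n)}$ defines $\cO_x$-lattices $L_x\subset V$. We call the bundle a \emph{model} of $V$ if $\gamma L_x=L_{\gamma x}$ for all $\gamma\in\Gamma$, and we identify it with its pullbacks to higher level. Models pass to $\Gamma$-stable subspaces, quotients and sums. For example, $\bigoplus_i\cL^{k-2i}E_2^i$ is a model of $\cQ_k^r$, and its global sections are the quasimodular forms in $\cQ_k^r$.

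\begin{lemma}\label{lem:model}
A space $V$ has at most one model. The space $\cF\cN$ has a model of which the elements of $\cN$ are global sections.
\end{lemma}

\begin{proof}
The points of $\fH_1$ at which two models $L$ and $L'$ differ form a discrete $\Gamma$-stable set, which must be empty. Let $t\geq0$ be the least rational number with $q^tL_\infty\subset L'_\infty$ after completion. Applying $\diag(2,\frac12)$ gives $t=4t$, so $t=0$. By symmetry, the model is unique.

Now let $V=\cF\cN$. For $x\in\fH_1$, put $L_x=\cO_x\cN$. By Lemma \ref{lem:rank}, this is a lattice, and it is spanned by a fixed basis outside finitely many $\SL_2(\Z)$-orbits. The tower is \'etale away from the cusps, so these lattices define a vector bundle on each open modular curve.

At $\infty$, consider $\widehat V=\cP\otimes_\cF V$. Let $\widehat L$ be the module generated by $\cN$ over the valuation ring of $\cP$. Define
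$$\nu(v)=\sup\{t\in\Q\mid q^{-t}v\in\widehat L\}.$$
By Lemma \ref{lem:rank}, this is finite for $v\neq0$, so $\nu$ is a valuation on $\widehat V$. It is invariant under $\tau\mapsto\tau+1$, and $\diag(\frac12,2)$ multiplies it by $4$.

The invariants of $\tau\mapsto\tau+1$ form a $\C((q))$-structure $V_0$ on $\widehat V$. Since $\C((q))$ is complete and discretely valued, $V_0$ has a $\nu$-orthogonal basis $v_i$. The projections of a vector onto the eigenspaces $q^tV_0$ are finite linear combinations of its translates, so they do not decrease $\nu$. Hence the $v_i$ remain orthogonal over $\cP$. The set of values of $\nu$ is therefore $\bigcup_i(\nu(v_i)+\Q)$. As it is stable under multiplication by $4$, each $\nu(v_i)$ is rational.

Thus $\{\nu\geq0\}$ is free on the vectors $q^{-\nu(v_i)}v_i$, and comes from a lattice at finite level. It contains $\cN$ and is stable under the upper triangular subgroup. Transporting it to the other cusps completes the model.
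\end{proof}

\begin{lemma}\label{lem:simple}
Suppose that $V\neq0$ has a model $\cW$ and no proper nonzero $\Gamma$-stable subspace. Then $\cW$ is equivariantly isomorphic to $\cL^{2m}$ for some $m\in\Z$.
\end{lemma}

\begin{proof}
We first show that a model which is polystable of degree zero has a frame of $\Gamma$-invariant global sections. By Narasimhan and Seshadri \cite{NS}, it has a unique flat unitary connection compatible with its holomorphic structure. By uniqueness, $\Gamma$ acts on the horizontal sections over $\fH_1$. The connection extends across the cusps of $X_n$, so $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ acts trivially. This element normally generates $\SL_2(\Q)$, which proves the claim.

The maximal destabilizing subbundle of $\cW$ commutes with finite pullback. Its generic fiber is therefore $\Gamma$-stable, so $\cW$ is semistable. Finite pullback also preserves polystability, by \cite{NS}. Hence the largest polystable subbundle with the same slope as $\cW$ increases with $n$. It eventually stabilizes, and the limit is $\Gamma$-stable. So $\cW$ is polystable at some level.

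The claim now applies to $\mathcal End\,\cW$. An invariant global endomorphism has a constant eigenvalue, with $\Gamma$-stable eigenspace, and is therefore scalar. Thus $\cW$ has rank one.

The upper triangular subgroup of $\Gamma$ acts on the fiber at $\infty$ by a character, which is trivial on the unipotent matrices. The remaining stabilizers in $\mathrm{PSL}_2(\Z)$ have order dividing $6$. Hence $\cW^{\otimes6}$ descends to a line bundle $\cO(m)$ on $\mathbb P^1$. Then $\cW\otimes\cL^{-2m}$ has degree zero, and the claim shows that it is equivariantly trivial.
\end{proof}

\subsection{Quasimodularity}

\begin{lemma}\label{lem:cocycle}
Let $f$ be a formal form of weight $w\in2\Z$ and level one. If $\gamma f-f$ is quasimodular for every $\gamma\in\Gamma$, then $f\in QM_w$.
\end{lemma}

\begin{proof}
Put $V_tf=f(q^t)$ and $A_p=p^wV_p^2-1$. By hypothesis, $A_pf$ is a quasimodular form for $\Gamma_0(p^2)$. A Laurent series whose image under $A_2$ is constant is itself constant. Since quasimodular forms of weight $w\leq0$ are constant, and zero for $w<0$, this settles the case $w\leq0$.

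Let $w>0$. By the structure theorem for quasimodular forms \cite[Proposition 20]{Zag} and the theory of newforms \cite[Theorems 4.5.2, 4.6.2 and 5.8.3]{DS}, the quasimodular forms of weight $w$ for $\Gamma_0(n)$ have a basis $V_tD^if_0$. Here $f_0$ is a cuspidal or Eisenstein newform of weight $w-2i>0$ and level $n_0$, with $tn_0\mid n$, and $E_2$ counts as a newform of level one. The union of these spaces over $n$ is thus a free module over $\C[V_2,V_3,V_5,\dots]$.

The elements $A_2$ and $A_3$ are coprime, and $A_3(A_2f)=A_2(A_3f)$. Hence $A_2f=A_2f'$ for some $f'$ in this module. Since $A_2f'$ has level dividing $4$, only basis elements with $t=n_0=1$ occur in $f'$. So $f'\in QM_w$, and $f=f'$ because $A_2$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(a)]
Choose $r$ with $\cF\cN\cap\cQ_k\subset\cQ_k^r$, and put $V=\cF\cN+\cQ_k^r$. Then $V$ has a model, and $V\cap\cQ_k=\cQ_k^r$. By Lemma \ref{lem:model}, it suffices to show that $V=\cQ_k^r$.

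If not, apply Lemma \ref{lem:simple} to a minimal nonzero $\Gamma$-stable subspace of $V/\cQ_k^r$. Multiply its preimage by $\cF_{-2m}$ and put $w=k-2m$. We obtain a space $V'$ of formal forms of weight $w$, with $V'\cap\cQ_w=\cQ_w^r$, and an equivariant exact sequence of models
$$0\longrightarrow\mathcal B\longrightarrow\mathcal V'\longrightarrow\cO\longrightarrow0.$$
By uniqueness, $\mathcal B$ is the standard model of $\cQ_w^r$.

The obstruction to lifting the section $1$ is a $\Gamma$-invariant class in $\varinjlim_nH^1(X_n,\mathcal B)$. It is killed by $\cT_2=\Tr\circ(\diag(2,\frac12)-1)$. The bundle $\mathcal B$ has an equivariant filtration with quotients $\cL^{w-2i}$. By Serre duality, the level-one part of $H^1(X_n,\cL^{w-2i})$ is dual to $S_{2-w+2i}$, on which $\cT_2$ is self-adjoint and invertible by Lemma \ref{lem:hecke}. Hence $\cT_2$ is invertible on the level-one part of $H^1(X_n,\mathcal B)$, and the obstruction vanishes.

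Let $f$ be a global section of $\mathcal V'$ lifting $1$. After averaging, we may assume that $f$ has level one. Each $\gamma f-f$ is a global section of $\mathcal B$, so $f\in\cQ_w$ by Lemma \ref{lem:cocycle}. This contradicts $V'\cap\cQ_w=\cQ_w^r$.
\end{proof}

\subsection{Vanishing of the depth}

\begin{proof}[Proof of Theorem \ref{thm:converse}(b)]
Suppose that $\Phi\in\cN$ has depth $r\geq1$. Put $\varphi=\Delta\Phi$ and $w=k+l$. Let $U=\bigoplus_{i\leq r}E_2^iS_{w-2i}$. The forms $\Tr(\gamma\varphi\cdot h)$, with $\gamma\in\Gamma$ and $h\in\bS_{l-12}$, lie in $U$ and are killed by $R$. We obtain a contradiction by showing that they span $U$.

Replacing $E_2$ by $E_2^*$ identifies quasimodular forms $\Gamma$-equivariantly with almost holomorphic modular forms. Suppose that $F\in U$ is orthogonal to all these traces for the Petersson product. With $y=\operatorname{Im}\tau$, write
$$\varphi^*=\sum_{a>0}P_a(1/y)q^a,\qquad F^*=\sum_{d\geq1}Q_d(1/y)q^d,$$
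where $P_a$ and $Q_d$ are polynomials of degree at most $r$.

Take for $h$ the Poincar\'e series of $q^\mu$, with $\mu\in\Q_{>0}$, at a sufficiently divisible level. Let $t$ be a positive rational square. For $x\in\Q$, unfolding shows that the function $\varphi^*(t\tau+x)\,q^\mu\,\overline{F^*(\tau)}\,y^{w-2}$ has integral zero over a period strip. It is $O(y^{(l-16)/2}e^{-2\pi\mu y})$, uniformly in $x$. By continuity, the integral vanishes for all real $x$, and so do its Fourier coefficients in $x$. Taking $\mu=d-ta$, we obtain
$$\int_0^\infty P_a(1/ty)\,\overline{Q_d(1/y)}\,e^{-4\pi dy}y^{w-2}\,dy=0\qquad\text{whenever }t<d/a.$$

Since $t$ takes infinitely many values, we may replace $P_a(1/ty)$ by any power $y^{-i}$ that occurs in it. These integrals converge because $2r\leq k$. Each $i\leq r$ occurs for some $a$, since $\partial^i\varphi/\partial E_2^i\neq0$. We may therefore replace $P_a(1/ty)$ by $Q_d(1/y)$, which gives $Q_d=0$. Thus $F=0$.
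\end{proof}

\section{Modularity of the generating series}\label{sec:modularity}

\begin{proof}[Proof of Theorem \ref{thm:level}]
The quasimodular forms of a given weight and level form a finite-dimensional space. It therefore suffices to treat $\ell(F_{g,N,b})$ for each linear functional $\ell$ on $\CH^{g-1}(\cA_g(N))$. The class $\lambda_{g-1}$ is nonzero in cohomology \cite{vdG,CMOP}, and the image of $F_{g,N,b}$ in cohomology is a modular form of weight $2g$ for $\Gamma(N)$ by \cite[Theorem 1.2]{Yao}. After subtracting a cohomological functional, we may assume that $\ell(\lambda_{g-1})=0$. Pullback to higher level is injective, so $\ell$ extends and defines a functional on $\cC_g$.

Put $\phi=\sigma(\diag(N,1))\phi_b$. By \eqref{eq:compare}, $\ell(F_{g,N,b})$ is a constant multiple of $\Phi_\ell(\phi)(1)$. The function $s\phi$ is supported on $(N^{-1}\widehat\Lambda_g)^2$ and invariant under translation by $\widehat\Lambda_g^2$. Hence $\phi$ is fixed by $\sigma(\Gamma(N))$.

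Let $\Phi$ be the restriction of $\Phi_\ell(\phi)$ to $\Gamma$. Since the center of $\GL_2(\A)$ acts trivially, this is a formal form in the sense of Section \ref{sec:converse}. Let $\cN$ be the span of its translates. Put $l=2(G-g)\geq20$ and $R'=R\circ\prod_{p\mid N}\cT_p$, where $R$ is the given relation. By Lemma \ref{lem:hecke}, $R'$ is a nonzero finite functional. If $R$ is nondegenerate, then $R'$ is not identically zero on $S_{2G}\oplus E_2S_{2G-2}$.

Let $\gamma\in\Gamma$ and $h\in\bS_l$. Choose a sufficiently small principal congruence subgroup $K(n)\subset\GL_2(\widehat\Z)$. Then $h$ extends to an adelic cusp form $\widetilde h$ that is fixed by $K(n)$ and supported on $\GL_2^+(\Q)\A^\times K(n)$. The series $e(\gamma\Phi_\ell(\phi)\cdot\widetilde h)$ is a positive multiple of $\Tr(\gamma\Phi\cdot h)$. By Proposition \ref{prop:propagation}, $R'$ vanishes on $\Tr(\cN\cdot\bS_l)$.

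Theorem \ref{thm:converse} now shows that $\Phi$ is quasimodular, and modular if $R$ is nondegenerate. Since $\Phi$ and $E_2$ are fixed by $\Gamma(N)$, so are the coefficients of $\Phi$ as a polynomial in $E_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levelone}]
It remains to show that a relation of degree $d_0\leq G/3-1$ is nondegenerate. We recall a Wronskian estimate; compare \cite{Pel}. Let $f=f_0+f_1E_2\neq0$ with $f_0\in M_w$ and $f_1\in M_{w-2}$. Then
$$f^2+12(fDf_1-f_1Df)=f^2\,\frac{d}{d\tau}\Bigl(\tau+\frac{6f_1}{\pi if}\Bigr)$$
lies in $M_{2w}$. It is nonzero because $f_1/f$ is periodic, and its order is at least $\ord f$. Hence $\ord f\leq w/6$. The space $M_w\oplus E_2M_{w-2}$ has dimension $\lfloor w/6\rfloor+1$, so every order from $0$ to $\lfloor w/6\rfloor$ occurs in it.

Take $w=2G-12$ and multiply by $\Delta$. We obtain an element of $S_{2G}\oplus E_2S_{2G-2}$ of order exactly $d_0$, on which the relation does not vanish.
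\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
The three cases exclude each other, since $r_g=O(g)$ in case (i). Suppose that (iii) fails. Then there are relations in infinitely many genera, so every $F_g$ is quasimodular. Hence $r_g\leq\dim QM_{2g}\sim g^2/12$. If there are nondegenerate relations in infinitely many genera, then (i) holds.

Assume that there are not. Let $\cM_g\subset q\C[[q]]$ be the space of series $\ell(F_g)$ with $\ell(\lambda_{g-1})=0$. It is the common kernel of all relations in genus $g$. For some large $g_0$, it therefore contains a form of depth one. By \eqref{eq:serre}, the Serre derivative maps $\cM_g$ into $\cM_{g+1}$. It sends a form with leading term $f_rE_2^r$, $r\geq1$, to one with leading term $-\frac r{12}f_rE_2^{r+1}$. Thus $\cM_g$ contains a form of depth $g-g_0+1$ for every $g\geq g_0$.

By Proposition \ref{prop:propagation} with $S_0=\varnothing$, we have $S_{2m}\cdot\cM_{G-m}\subset\cM_G$ for $m\geq6$. Nonzero forms of different depths are linearly independent, so
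$$r_G\geq\sum_{m=6}^{G-g_0}\dim S_{2m}\sim\frac{G^2}{12}.$$
This is case (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finiteness}]
We must produce a relation in genus $G$. Under the first hypothesis this is immediate, since the cycles are defined over $\Q$.

For the second, let $T$ be the Hecke correspondence on $\cA_G(3)$ attached to a nontrivial double coset of $\Sp_{2G}(\Z_2)$ in $\Sp_{2G}(\Q_2)$. It is finite over both factors. Its closure in the square of the compactification therefore acts on Chow groups compatibly with restriction to $\cA_G(3)$. Homologically trivial endomorphisms of a finite-dimensional motive are nilpotent \cite[Proposition 7.5]{Kim}. Hence $T$ satisfies a nonzero polynomial equation on $\CH^{G-1}(\cA_G(3))$.

Let $z_d$ be the pullback to $\cA_G(3)$ of the cycle defining $\alpha_{G,d}$. By \eqref{eq:count}, a plane of degree $\delta$ occurs in $z_d$ only if $\delta\mid d$, and then with multiplicity $\sigma_1(d/\delta)$. The planes of a given degree form one orbit under $\Sp_{2G}(\Z)$. Consequently each $T^jz_1$ is a linear combination of the $z_d$. The cycles $T^jz_1$ are linearly independent, because they are effective and the union of their supports is dense. The polynomial equation for $T$ thus gives a relation, and Theorem \ref{thm:levelone}(a) applies.
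\end{proof}

\begin{thebibliography}{CMOP25}

\bibitem[Bor99]{Bor} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).

\bibitem[CMOP25]{CMOP} S. Canning, S. Molcho, D. Oprea, and R. Pandharipande, \emph{Tautological projection for cycles on the moduli space of abelian varieties}, 2025.

\bibitem[DM91]{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).

\bibitem[DS05]{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem[FC90]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FM14]{FM} J. Funke and J. Millson, \emph{The geometric theta correspondence for Hilbert modular surfaces}, Duke Math. J. 163 (2014).

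\bibitem[GGI26]{GGI} L. Garc\'ia, F. Greer, and A. Iribar L\'opez, \emph{Symplectic Noether--Lefschetz modularity}, arXiv:2611.37860.

\bibitem[vdG99]{vdG} G. van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem[GL25]{GL} F. Greer and C. Lian, \emph{Modularity of $d$-elliptic loci with level structure}, 2025.

\bibitem[GT26]{GT} F. Greer and S. Tayou, \emph{Modularity of special cycles on Shimura varieties: a survey}, arXiv:2603.01251.

\bibitem[How79]{How} R. Howe, \emph{$\theta$-series and invariant theory}, Proc. Sympos. Pure Math. 33, Part 1, 1979.

\bibitem[IL26]{IL} A. Iribar L\'opez, \emph{Noether--Lefschetz cycles on the moduli space of abelian varieties}, 2026.

\bibitem[Kim05]{Kim} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem[Kud21]{Kud} S. Kudla, \emph{Remarks on generating series for special cycles on orthogonal Shimura varieties}, Algebra Number Theory 15 (2021).

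\bibitem[K\"un93]{Kun} K. K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. 113 (1993).

\bibitem[Mum83]{Mum} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem[NS65]{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem[NRS06]{NRS} G. Nebe, E. M. Rains, and N. J. A. Sloane, \emph{Self-dual codes and invariant theory}, Springer, 2006.

\bibitem[Obe26]{Obe} G. Oberdieck, \emph{Gromov--Witten theory of abelian varieties in families and modular forms}, arXiv:2608.16737.

\bibitem[Pel20]{Pel} F. Pellarin, \emph{On extremal quasi-modular forms after Kaneko and Koike}, with an appendix by G. Nebe, Kyushu J. Math. 74 (2020).

\bibitem[Sch15]{Sch} G. J. Schaeffer, \emph{Hecke stability and weight $1$ modular forms}, Math. Z. 281 (2015).

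\bibitem[Yao26]{Yao} H. Yao, \emph{Cohomological modularity of Noether--Lefschetz cycles on $\mathcal A_g(N)$}, arXiv:2611.37619.

\bibitem[Zag08]{Zag} D. Zagier, \emph{Elliptic modular forms and their applications}, in The 1-2-3 of modular forms, Springer, 2008.

\end{thebibliography}
\end{document}
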